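\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Endpoint bounds on domains with optimal smoothness]{Weighted endpoint bounds for the Bergman and Cauchy-Szeg\H o projections on domains with optimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a bounded strongly pseudoconvex domain with $C^{1,1}$ boundary, for instance one with $C^2$ boundary. We prove that the Bergman projection is of weak-type $(1,1)$ with respect to a weight if and only if the weight is in $B_1$, and that the same holds for the Cauchy-Szeg\H o projection and $A_1$. We also characterize the weighted $L^p$ bounds. These results follow from sharp pointwise estimates for the two kernels. In every dimension $n\geq2$, the unweighted weak-type estimates can fail as soon as the Lipschitz condition on the normal is replaced by any weaker modulus of continuity.
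\end{abstract}

\maketitle

\section{Introduction}

Let $D\subseteq\C^n$ be a bounded domain. The Bergman projection $\B$ is the orthogonal projection of $L^2(D)$ onto its subspace $A^2(D)$ of holomorphic functions. The Cauchy-Szeg\H o projection $\Sz$ is the orthogonal projection of $L^2(bD)$ onto the closure $H^2(bD)$ of the boundary values of $A(D):=\mathrm{Hol}(D)\cap C(\ov D)$. The underlying measures are Lebesgue measure $V$ and surface measure $\Sigma$. We denote the reproducing kernels by $K$ and $S$, and write $K_w=K(\cdot,w)$ and $S_w=S(\cdot,w)$.

On smooth strongly pseudoconvex domains, these kernels are described by the expansions of Fefferman \cite{F} and of Boutet de Monvel and Sj\"ostrand \cite{BS}. Phong and Stein \cite{PS} deduced $L^p$ bounds for $1<p<\infty$, and McNeal's singular integral approach \cite{M} gives the weak-type $(1,1)$ property of $\B$. On the ball, B\'ekoll\'e \cite{Be} characterized the weights for which $\B$ is bounded on $L^p$ or is of weak-type $(1,1)$.

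For rougher boundaries, the usual method is to compare the projections with Cauchy-Fantappi\`e integrals. In this way Lanzani and Stein \cite{LS12,LS17} obtained the $L^p$ bounds, $1<p<\infty$, on $C^2$ domains. Wagner and Wick \cite{WW} proved weighted $L^p$ bounds for $\Sz$ on $C^2$ domains and for $\B$ on $C^4$ domains, and Duong, Lanzani, Li, and Wick \cite{DLLW} made the former quantitative. Shi \cite{Sh} showed that $K_w$ is H\"older continuous on $\ov D$ when $bD$ is $C^{3+\alpha}$. At the endpoint, Stockdale and Wagner \cite{SW} proved that $\B$ is of weak-type $(1,1)$ for $B_1$ weights if $bD$ is $C^4$, and that $\Sz$ is of weak-type $(1,1)$ for $A_1$ weights if $bD$ is $C^3$. Later endpoint results concern the dependence on the weight \cite{CNSW} and planar domains \cite{GSSW}. To our knowledge, the smoothness hypotheses of \cite{SW} have not been relaxed for $n\geq 2$, even without weights.

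We determine how much smoothness is needed. Say that $D$ is \emph{strongly pseudoconvex with $C^{1,1}$ boundary} if there is a function $\rho$ with Lipschitz gradient on a neighborhood $U$ of $\ov D$ such that $D=\{\rho<0\}$, $\nabla\rho\neq0$ on $\{\rho=0\}$, and $\rho-c|z|^2$ is plurisubharmonic for some $c>0$. Every strongly pseudoconvex domain with $C^2$ boundary qualifies. Put $\delta:=-\rho$, $\ell_w(z):=\sum_j\frac{\partial\rho}{\partial w_j}(w)(z_j-w_j)$, and
$$
d(z,w):=|\ell_w(z)|+|\ell_z(w)|+|z-w|^2,\qquad \tau(z,w):=\delta(z)+\delta(w)+d(z,w).
$$
For $\zeta\in bD$ and $r>0$, define the tent and the boundary ball
$$
T(\zeta,r):=\{z\in D:d(z,\zeta)<r\},\qquad B(\zeta,r):=\{z\in bD:d(z,\zeta)<r\}.
$$
A weight is a locally integrable function that is positive almost everywhere. A weight $\sigma$ on $D$ is in $B_p$, $1\leq p<\infty$, if
$$
\sup_T\,\langle\sigma\rangle_T\,\langle\sigma^{-1/(p-1)}\rangle_T^{p-1}<\infty,
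$$
where $T$ ranges over tents, $\langle\cdot\rangle_T$ is the average over $T$, and the second factor means $\|\sigma^{-1}\|_{L^\infty(T)}$ when $p=1$. The class $A_p$ is defined in the same way with boundary balls. These are the classes used in \cite{SW,WW}.

\begin{thm}\label{Bergman}
Let $D\subseteq\C^n$ be a bounded strongly pseudoconvex domain with $C^{1,1}$ boundary, and let $\sigma$ be a weight on $D$. Then $\B$ extends boundedly from $L^1_\sigma(D)$ to $L^{1,\infty}_\sigma(D)$ if and only if $\sigma\in B_1$. For $1<p<\infty$, the strong-type and the weak-type $(p,p)$ bounds for $\B$ with respect to $\sigma$ are each equivalent to $\sigma\in B_p$.
\end{thm}

\begin{thm}\label{Szego}
For the same domains, $\Sz$ is a Calder\'on-Zygmund operator on $(bD,d,\Sigma)$. It extends boundedly from $L^1_\sigma(bD)$ to $L^{1,\infty}_\sigma(bD)$ if and only if $\sigma\in A_1$. For $1<p<\infty$, the strong-type and the weak-type $(p,p)$ bounds for $\Sz$ with respect to $\sigma$ are each equivalent to $\sigma\in A_p$.
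\end{thm}

For $C^{1,1}$ boundaries, even the unweighted $L^p$ bounds appear to be new. By the $A_2$ theorem on spaces of homogeneous type \cite{AV}, Theorem \ref{Szego} also shows that the norm of $\Sz$ on $L^2_\sigma(bD)$ is at most linear in the $A_2$ characteristic. The bound in \cite{DLLW} has exponent $2+\varepsilon$, but it also covers reference measures other than $\Sigma$, which we do not consider.

The general results of \cite[Section 4]{SW} derive Kolmogorov and Zygmund inequalities on a finite measure space from weak-type $(1,1)$ and $L^2$ bounds. They give the following at once.

\begin{cor}
For the same domains and $\sigma\in B_1$, the operator $\B$ is bounded from $L^1_\sigma$ to $L^p_\sigma$ for $0<p<1$, and from $(L\log^+L)_\sigma$ to $L^1_\sigma$. The same is true of $\Sz$ for $\sigma\in A_1$.
\end{cor}

Both theorems rest on direct estimates for the kernels.

\begin{thm}\label{Kernel}
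Let $D$ be as in Theorem \ref{Bergman}, and let $(L,k)$ be $(K,n+1)$ or $(S,n)$. Then $L$ extends continuously to $\ov D\times\ov D$ minus the boundary diagonal, and there is $c>0$ such that:
\begin{enumerate}
\item $|L(z,w)|\lesssim\tau(z,w)^{-k}$;
\item $|L(z,w)-L(z',w)|\lesssim d(z,z')^{1/4}\tau(z,w)^{-k-1/4}$ whenever $d(z,z')\leq c\tau(z,w)$;
\item for every $\zeta\in bD$ and $0<r\leq c$, there is $x\in bD$ with $d(x,\zeta)\approx r$ and $|L(x,\zeta)|\gtrsim r^{-k}$.
\end{enumerate}
\end{thm}

The class $C^{1,1}$ cannot be enlarged to $C^{1,\alpha}$ for any $\alpha<1$, or even by a logarithm.

\begin{thm}\label{Sharp}
Let $n\geq2$, and let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0^+$. There is a bounded domain $D=\{\rho<0\}\subseteq\C^n$, with $\rho-|z|^2$ convex, $\nabla\rho\neq0$ on $bD$, and $|\nabla\rho(z)-\nabla\rho(w)|\lesssim\omega(|z-w|)$ on bounded sets, on which neither $\B$ nor $\Sz$ is of weak-type $(1,1)$.
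\end{thm}

We do not use Cauchy-Fantappi\`e integrals. The idea is that, at scale $r$, a $C^{1,1}$ boundary is invariant under translation in the direction of $i$ times the normal, up to a relative error $r^{1/2}$. An identity of the type behind Hadamard's variational formula (see \cite{Ko}) turns this approximate symmetry into a gain of half a power of $\delta$ in any estimate for $K$. Finitely many such gains lead from the Cauchy-Schwarz inequality to the sharp bound. The estimates for $S$ are then deduced from those for $K$.

We write $X\lesssim Y$ if $X\leq CY$, and $X\approx Y$ if also $Y\lesssim X$. The letter $c$ denotes small positive constants. In the kernel estimates, all constants depend only on $n$, $U$, the $C^{1,1}$ norm of $\rho$, the lower bound for its Levi form, and the collar constants in Subsection \ref{Setup}. In weighted estimates they may also depend on $p$ and $\sigma$.

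Section \ref{BergmanSection} treats the Bergman projection and Section \ref{SzegoSection} the Cauchy-Szeg\H o projection. Theorem \ref{Sharp} is proved in Section \ref{SharpSection}.

\section{The Bergman Projection}\label{BergmanSection}

\subsection{Setup}\label{Setup}
After shrinking $U$, fix $t_0>0$ such that $\{\rho\leq t_0\}$ is compact in $U$ and $|\nabla\rho|\gtrsim1$ on $\{|\rho|\leq t_0\}$. On the latter set let $\nu:=\nabla\rho/|\nabla\rho|$, viewed as a vector in $\C^n$. For $e\in\C^n$, put $\partial_e:=\sum_je_j\partial/\partial z_j$ and $\nu_e:=\partial_e\rho/|\nabla\rho|$. Thus $\nu_e$ is Lipschitz, and $\nu_e(\zeta)=1/2$ when $e=\nu(\zeta)$. We let $z^*$ be a boundary point nearest to $z$.

Since $\nabla\rho$ is Lipschitz, $\ell_z(w)+\ell_w(z)$ and $\rho(z)-\rho(w)-2\re\ell_w(z)$ are $O(|z-w|^2)$, and $\ell_x(z)-\ell_x(y)-\ell_y(z)=O(|x-y||y-z|)$. Together with the representation of $bD$ as a graph over its tangent planes, this gives the following facts for $0<r\lesssim1$.

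\begin{enumerate}
\item[(G1)] We have $d(z,w)\approx|\ell_w(z)|+|z-w|^2$ and $|\rho(z)-\rho(w)|\lesssim d(z,w)$. Both $d$ and $\tau$ satisfy a quasi-triangle inequality. On $\ov D$ we have $\tau\lesssim 1$ and $d(z,z^*)\approx\delta(z)$. If $\delta(z)\leq c\tau(z,w)$, then $d(z,w)\approx\tau(z,w)$.
\item[(G2)] The set $P(z,r):=\{x\in\C^n:|\ell_z(x)|<r,\ |x-z|^2<r\}$ is convex and circled about $z$. Its volume is $\gtrsim r^{n+1}$, and is $\approx r^{n+1}$ if $\delta(z)\lesssim r$. On $P(z,c\delta(z))$ we have $\delta\approx\delta(z)$ and $\tau(\cdot,w)\approx\tau(z,w)$.
\item[(G3)] We have $V(T(\zeta,r))\approx r^{n+1}$ and $\Sigma(B(\zeta,r))\approx r^n$. Hence the shells
$$A_s(w):=\{x\in\ov D:s\leq\tau(x,w)<2s\}$$
satisfy $V(A_s(w))\lesssim s^{n+1}$ and $\Sigma(A_s(w)\cap bD)\lesssim s^n$. They are empty unless $\delta(w)\lesssim s\lesssim1$.
\item[(G4)] If $0\leq\delta(z)\leq c$ and $0\leq t\leq c$, then $z_t:=z-t\nu(z)$ satisfies $\delta(z_t)\approx\delta(z)+t$, $d(z,z_t)\lesssim t$, and $\tau(z_t,w)\approx\tau(z,w)+t$.
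\end{enumerate}
Sums over $s$ always run over powers of $2$. By (G3),
\begin{equation}\label{integral}
\int_{bD}\tau(x,z)^{-n-1/2}\,d\Sigma(x)\lesssim\delta(z)^{-1/2}.
\end{equation}
If $f$ is holomorphic on $P=P(z,r)$, then the mean value property and the Schwarz lemma give, for $x\in P$,
\begin{equation}\label{Cauchy}
|f(z)|^2\lesssim\frac1{r^{n+1}}\int_P|f|^2\,dV,\qquad r|\nabla f(z)|\lesssim\sup_P|f|,\qquad |f(x)-f(z)|\lesssim\Big(\frac{d(x,z)}r\Big)^{1/2}\sup_P|f|.
\end{equation}

For $0\leq t\leq t_0$ and $F\in C^2(\{\delta\geq t\})$, Green's formula reads
\begin{equation}\label{Green}
\int_{\{\delta=t\}}F|\nabla\rho|\,d\Sigma=\int_{\{\delta>t\}}\big(F\Delta\rho+(\delta-t)\Delta F\big)\,dV.
\end{equation}
If $F=|f|^2$ with $f\in A(D)$, the right side decreases in $t>0$, because $\Delta\rho\gtrsim1$ and $\Delta F\geq 0$. Therefore
\begin{equation}\label{Hardy}
\int_D|f|^2\,dV+\sup_{0<t\leq t_0}\int_{\{\delta=t\}}|f|^2\,d\Sigma\lesssim\int_{bD}|f|^2\,d\Sigma.
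\end{equation}
Combining these estimates on $P(z,c\delta(z))$ with the coarea formula, we get
\begin{equation}\label{diagonal}
K(z,z)\lesssim\delta(z)^{-n-1},\qquad S(z,z)\lesssim\delta(z)^{-n}.
\end{equation}

We will prove the kernel estimates for smooth $\rho$, with constants of the kind specified in the introduction, and then pass to a limit. For smooth $\rho$ it is known that $K_w,S_w\in C^\infty(\ov D)$ for each $w\in D$; see \cite{Ke,BS} (the case $n=1$ is classical). This fact is used only qualitatively. Our other tool is the estimate of Donnelly and Fefferman \cite{DF}, in the following form (see \cite{Ber,Bl}).

\begin{lemma}\label{dbar}
Let $\Omega\subseteq\C^n$ be bounded and pseudoconvex. Let $h>0$ be smooth with $-h$ strictly plurisubharmonic, and let $\Psi$ be plurisubharmonic. Suppose that $\alpha$ is a smooth $\dbar$-closed $(0,1)$-form with $i\ov\alpha\wedge\alpha\leq H\,i\partial\dbar(-\log h)$. Then there is $v$ with $\dbar v=\alpha$ and
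$$\int_\Omega|v|^2e^{-\Psi}\,dV\leq C\int_\Omega He^{-\Psi}\,dV,$$
where $C$ is an absolute constant.
\end{lemma}

We apply this with $h=t-\rho$ on $\{\rho<t\}$. The Levi form of $-\log h$ in the direction $\xi$ is then bounded below by a multiple of
$$
N_h(\xi):=\frac{|\xi|^2}{h}+\frac{|\partial_\xi\rho|^2}{h^2}.
$$

Theorem \ref{Bergman} is a consequence of the next three propositions.

\begin{prop}\label{Smooth}
If $\rho$ is smooth, then $(L,k)=(K,n+1)$ satisfies
\begin{gather}
|L(z,w)|\lesssim\tau(z,w)^{-k},\qquad|\nabla_zL(z,w)|\lesssim\delta(z)^{-1/2}\tau(z,w)^{-k-1/2}\qquad(z,w\in D),\label{upper}\\
|L(\zeta,\zeta_r)|\gtrsim r^{-k}\qquad(\zeta\in bD,\ 0<r\leq c).\label{lower}
\end{gather}
\end{prop}

\begin{prop}\label{Reduction}
Let $(L,k)$ be $(K,n+1)$ or $(S,n)$. If \eqref{upper} and \eqref{lower} hold for smooth $\rho$, then Theorem \ref{Kernel} holds for $L$.
\end{prop}

\begin{prop}\label{Positive}
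The operator $\Gamma f(z):=\int_D\tau(z,w)^{-n-1}f(w)\,dV(w)$ is bounded from $L^1_\sigma$ to $L^{1,\infty}_\sigma$ if $\sigma\in B_1$. It is bounded on $L^p_\sigma$ if $1<p<\infty$ and $\sigma\in B_p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Bergman}]
Propositions \ref{Smooth} and \ref{Reduction} give Theorem \ref{Kernel} for $K$. Thus $|\B f|\lesssim\Gamma|f|$, and Proposition \ref{Positive} shows that $B_p$ is sufficient.

For necessity we use the classical testing argument, as in \cite{Be}. By H\"older's inequality and its converse, the $B_p$ condition on a set $E$ is equivalent to
\begin{equation}\label{testing}
\sigma(E)\langle f\rangle_E^p\lesssim\int_Ef^p\sigma\,dV\qquad\text{for all }f\geq0.
\end{equation}
Suppose that the weak-type $(p,p)$ inequality holds on $L^2\cap L^p_\sigma$. Given $\zeta\in bD$ and small $r$, take $x$ from Theorem \ref{Kernel}(3), and let $E=T(\zeta,\varepsilon r)$ and $E'=T(x,\varepsilon r)$. For a small fixed $\varepsilon$, part (2) and Hermitian symmetry give $|K-K(x,\zeta)|\leq\frac12|K(x,\zeta)|$ on $E'\times E$. Hence $|\B f|\gtrsim\langle f\rangle_E$ on $E'$ for bounded $f\geq0$ supported in $E$, and so
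$$\sigma(E')\langle f\rangle_E^p\lesssim\int_Ef^p\sigma\,dV.$$
The same holds with $E$ and $E'$ interchanged. Indicators of sets on which $\sigma$ is bounded show that $\sigma(E)$ and $\sigma(E')$ are finite, and the indicator of $E'$ then gives $\sigma(E)\lesssim\sigma(E')$. This proves \eqref{testing} uniformly for small tents.

Since $K(z,z)>0$, the same argument applies with $E=E'$ a small Euclidean ball about any $z\in D$. Finitely many such balls and small tents cover $D$. Thus $\sigma\in L^1(D)$ and $\sigma^{-1/(p-1)}\in L^1(D)$, or $\sigma^{-1}\in L^\infty(D)$ if $p=1$. This gives the condition on large tents.
\end{proof}

\subsection{Holomorphic cutoff functions}
In this subsection and the next two, $\rho$ is smooth. Fix $m:=n+2$, and fix $\chi_0\in C^\infty([0,\infty))$ equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. For $z\in\ov D$, $0<r\lesssim1$, and a small constant $\kappa$, put
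\begin{equation}\label{chi}
g(x):=\frac{|\ell_z(x)|^2}{r^2}+\frac{|x-z|^2}{r},\qquad\chi:=\chi_0(g/\kappa).
\end{equation}
On $\supp\chi$ we have $d(\cdot,z)\lesssim\sqrt\kappa\,r$. With constants depending on $\kappa$,
\begin{equation}\label{dchi}
|\nabla\chi|\lesssim\frac1r,\qquad|\nabla^2\chi|\lesssim\frac1{r^2},\qquad|\partial_\xi\chi|^2\lesssim\frac{|\xi|^2}{r}+\frac{|\partial_\xi\rho|^2}{r^2}.
\end{equation}
The last bound uses $|\nabla\rho(x)-\nabla\rho(z)|\lesssim\sqrt r$ on $\supp\chi$. The next lemma follows H\"ormander's method \cite{Ho} of constructing peak functions.

\begin{lemma}\label{Cutoff}
Let $z\in\ov D$ and $r>0$, with $\delta(z)\lesssim r\lesssim1$.
\begin{enumerate}
\item There is $\psi$, holomorphic near $\ov D$, with $\psi(z)=1$ and $|\psi(x)|\lesssim(1+d(x,z)/r)^{-m}$.
\item If $w\in\ov D$ and $r\lesssim R:=\tau(z,w)\approx d(z,w)$, there is $\varphi=\varphi_{z,w,r}$, holomorphic near $\ov D$ and vanishing to order at least $m$ at $w$, such that $|\nabla\varphi(z)|\lesssim1/r$ and, for $x\in\ov D$,
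$$
|\varphi(x)|\lesssim\Big(1+\frac{d(x,z)}r\Big)^{-m}\min\Big(1,\frac{d(x,w)}R\Big)^m,\qquad|\varphi(x)-1|\lesssim\Big(\frac{d(x,z)}r\Big)^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a constant $a>0$ with $ar\leq t_0$. On $\Omega:=\{\rho<ar\}$, let $h:=ar-\rho$ and
$$q(x):=r^2+|\ell_z(x)|^2+|x-z|^4\approx(r+d(x,z))^2.$$
Then $h\lesssim q^{1/2}$ and $g\lesssim q/r^2$. The Levi form of $\log q$ at $x$ is at most
$$
\frac{|\partial_\xi\rho(z)|^2+4|x-z|^2|\xi|^2}{q}\lesssim\frac{|\partial_\xi\rho(x)|^2}{q}+\frac{|\xi|^2}{q^{1/2}}\lesssim N_h(\xi).
$$
Since $\log g$ is plurisubharmonic, so is
$$\Psi:=-A\log(h/r)-(m+n)\log(q/r^2)+n\log g$$
for a large constant $A$.

Choose $\kappa$ so that $\supp\chi\subseteq\{\rho<ar/2\}$. On $\supp\dbar\chi$ we have $h\approx r$, $\Psi=O(1)$, and $|\partial_\xi\chi|^2\lesssim N_h(\xi)$. Lemma \ref{dbar} gives $v$ with $\dbar v=\dbar\chi$ and $\int_\Omega|v|^2e^{-\Psi}\,dV\lesssim r^{n+1}$. As $e^{-\Psi}$ is not integrable near $z$, we have $v(z)=0$. Thus $\psi:=\chi-v$ is holomorphic, $\psi(z)=1$, and
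$$\int_{\{\rho<ar/2\}}|\psi|^2(q/r^2)^m\,dV\lesssim r^{n+1}.$$
If $\rho(x)<ar/4$, then $P(x,cr)\subseteq\{\rho<ar/2\}$ and $q\approx q(x)$ on $P(x,cr)$. So \eqref{Cauchy} gives the bound in (1) on all of $\{\rho<ar/4\}$.

For (2), one of $|\ell_w(z)|$ and $|z-w|^2$ is $\gtrsim R$. Accordingly, put
$$
p(x):=\frac{\ell_w(x)}{\ell_w(z)}\qquad\text{or}\qquad p(x):=\frac{\langle x-w,z-w\rangle^2}{|z-w|^4}.
$$
Then $p(z)=1$, $p(w)=0$, and $|p(x)|\lesssim d(x,w)/R\lesssim1+d(x,z)/r$. Hence $\varphi:=p^m\psi^2$ satisfies the size bound on $\{\rho<ar/4\}$. This set contains $P(z,cr)$, so the other two bounds follow from \eqref{Cauchy} and the boundedness of $\varphi$.
\end{proof}

Taking $r=\delta(z)$ in part (1) gives $\|\psi\|_{L^2(D)}^2\lesssim\delta(z)^{n+1}$. Therefore
\begin{equation}\label{diaglower}
K(z,z)\gtrsim\delta(z)^{-n-1}.
\end{equation}

\subsection{Boundary averages of the kernel}
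We first show that, away from $w$, the mass of $K_w$ does not concentrate at the boundary.

\begin{lemma}\label{Trace}
There is a constant $b\in(0,1)$ with the following property. Let $w\in D$, $\zeta\in bD$, $R=\tau(\zeta,w)$, $0<r\leq bR$, and $\varphi=\varphi_{\zeta,w,r/b}$. Then $\tau(\cdot,w)\approx R$ on $T(\zeta,bR)$, and
$$
\int_{\{\delta=t,\ d(\cdot,\zeta)<r\}}|K_w|^2\,d\Sigma\lesssim\frac1r\int_D|\varphi K_w|^2\,dV\qquad(0\leq t\leq t_0).
$$
\end{lemma}

\begin{proof}
Let $u=K_w$ and $e=\nu(\zeta)$. Let $\chi$ be the function \eqref{chi} with center $\zeta$ and scale $r/b$. Choose $\kappa$, independently of $b$, so that $|\varphi|\geq\frac12$ and $\re\nu_e\geq\frac14$ on $\ov D\cap\supp\chi$. Then fix $b$ so small that the first assertion holds and $\chi=1$ where $d(\cdot,\zeta)<r$. Define the finite quantities
$$
X^2:=\int_{bD}\chi^2|u|^2\,d\Sigma,\qquad Y^2:=\int_D|\varphi u|^2\,dV,\qquad Z^2:=\int_D\delta\chi^2|\partial u|^2\,dV.
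$$
We have $\Delta(\chi^2|u|^2)=4\chi^2|\partial u|^2+E$. Since $\delta\lesssim r$ on $\supp\chi$, \eqref{dchi} gives $\int_D\delta|E|\,dV\lesssim Y^2/r+YZ/\sqrt r$. So \eqref{Green} with $t=0$ yields
\begin{equation}\label{Z}
Z^2\lesssim X^2+Y^2/r+YZ/\sqrt r.
\end{equation}
By the divergence theorem,
$$
X^2\lesssim\re\int_{bD}\chi^2|u|^2\nu_e\,d\Sigma=\re\int_D\partial_e(\chi^2)|u|^2\,dV+\re\int_D\chi^2(\partial_eu)\ov u\,dV.
$$
The first term is $O(Y^2/r)$. For the second, let $\alpha:=\dbar(\varphi^{-1}\chi^2\partial_eu)=2\varphi^{-1}\chi\,\partial_eu\,\dbar\chi$. By \eqref{dchi}, $|\partial_\xi\chi|^2\lesssim(\delta/r)N_\delta(\xi)$ on $D$. Lemma \ref{dbar} with $\Psi=0$ gives $v$ with $\dbar v=\alpha$ and $\|v\|_{L^2(D)}^2\lesssim Z^2/r$.

The function $\chi^2\partial_eu-\varphi v$ belongs to $A^2(D)$. It vanishes at $w$, because $\varphi(w)=0$ and hence $w\notin\supp\chi$. It is therefore orthogonal to $u=K_w$, and
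$$
\Big|\int_D\chi^2(\partial_eu)\ov u\,dV\Big|=\Big|\int_D\varphi v\ov u\,dV\Big|\lesssim YZ/\sqrt r.
$$
Thus $X^2\lesssim Y^2/r+YZ/\sqrt r$. Together with \eqref{Z}, this gives $Z^2\lesssim Y^2/r$. Now apply \eqref{Green} to $\chi^2|u|^2$ with general $t$.
\end{proof}

For $\alpha,\beta\in[0,\frac{n+1}2]$, let $H(\alpha,\beta)$ denote the estimate
$$
|K(z,w)|\lesssim\frac1{\tau(z,w)^{n+1}}\Big(\frac{\tau(z,w)}{\delta(z)}\Big)^\alpha\Big(\frac{\tau(z,w)}{\delta(w)}\Big)^\beta\qquad(z,w\in D).
$$
It is equivalent to $H(\beta,\alpha)$. By \eqref{diagonal} and the Cauchy-Schwarz inequality, $H(\frac{n+1}2,\frac{n+1}2)$ holds.

\begin{lemma}\label{Averages}
Assume $H(\alpha,\beta)$. Let $w\in D$, $\zeta\in bD$, $R=\tau(\zeta,w)$, and $0<r\leq bR$. Then
\begin{equation}\label{ball}
\int_{B(\zeta,r)}|K_w|^2\,d\Sigma\lesssim r^n\Phi(\zeta,r)^2,\qquad\text{where }\Phi(\zeta,r):=\frac1{R^{n+1}}\Big(\frac Rr\Big)^\alpha\Big(\frac R{\delta(w)}\Big)^\beta.
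\end{equation}
Moreover, for every $s>0$,
\begin{equation}\label{shell}
\int_{A_s(w)\cap bD}|K_w|^2\,d\Sigma\lesssim s^{-n-2}\Big(\frac s{\delta(w)}\Big)^{2\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $w$, and call $(\zeta,r)$ admissible if $0<r\leq b\tau(\zeta,w)$. Let $Q\geq1$ be the least constant such that
$$\int_{T(\zeta,r)}|K_w|^2\,dV\leq Qr^{n+1}\Phi(\zeta,r)^2$$
for all admissible pairs. It is finite, since $K_w$ is bounded and $\Phi\gtrsim1$. We show that $Q\lesssim1$.

Take a maximal $cs$-separated subset $\{\zeta_i\}$ of $\{\zeta\in bD:\tau(\zeta,w)\approx s\}$, and let $r_i=b\tau(\zeta_i,w)\approx s$. By (G3) there are $O(1)$ such points. The tents $T(\zeta_i,r_i)$ cover $A_s(w)\cap\{0<\delta<cs\}$, and the balls $B(\zeta_i,r_i)$ cover $A_s(w)\cap bD$. In particular, \eqref{shell} follows from \eqref{ball}. Using $H(\alpha,\beta)$ where $\delta\geq cs$, we also get
\begin{equation}\label{solid}
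\int_{A_s(w)}|K_w|^2\,dV\lesssim Qs^{-n-1}(s/\delta(w))^{2\beta}.
\end{equation}

Let $(\zeta,r)$ be admissible, and take $\varphi$ from Lemma \ref{Trace}. Splitting $T(\zeta,bR)$ dyadically according to the size of $d(\cdot,\zeta)$, and using that $\Phi(\zeta,\cdot)$ is nonincreasing, we obtain
$$
\int_{T(\zeta,bR)}|\varphi K_w|^2\,dV\lesssim Q\Phi(\zeta,r)^2\sum_{s\geq r}\Big(\frac rs\Big)^{2m}s^{n+1}\lesssim Qr^{n+1}\Phi(\zeta,r)^2.
$$
Outside $T(\zeta,bR)$ we have $d(\cdot,\zeta)\gtrsim R+\tau(\cdot,w)$. So $|\varphi|\lesssim(r/R)^m\min(s/R,R/s)^m$ on $A_s(w)\setminus T(\zeta,bR)$, and \eqref{solid} gives
$$
\int_{D\setminus T(\zeta,bR)}|\varphi K_w|^2\,dV\lesssim Q\Big(\frac rR\Big)^{2m}R^{-n-1}\Big(\frac R{\delta(w)}\Big)^{2\beta}\lesssim Qr^{n+1}\Phi(\zeta,r)^2.
$$
By Lemma \ref{Trace},
\begin{equation}\label{levels}
\int_{\{\delta=t,\ d(\cdot,\zeta)<r\}}|K_w|^2\,d\Sigma\lesssim Qr^n\Phi(\zeta,r)^2\qquad(0\leq t\leq t_0).
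\end{equation}
For small $\eta>0$, integrate \eqref{levels} over $0<t<\eta r$, and use $H(\alpha,\beta)$ on the part of $T(\zeta,r)$ where $\delta\geq\eta r$. This gives $Q\leq C\eta Q+C\eta^{-2\alpha}$ with $C$ independent of $\eta$. Hence $Q\lesssim1$, and \eqref{ball} is the case $t=0$ of \eqref{levels}.
\end{proof}

\subsection{Pointwise estimates for the kernel}
Let $f\in C^\infty(\ov D)$ be holomorphic. Since $\partial_e\ov{K_z}=0$, the reproducing property and the divergence theorem give
\begin{equation}\label{Hadamard}
\partial_ef(z)=\int_D\partial_e\big(f\ov{K_z}\big)\,dV=\int_{bD}f\,\ov{K_z}\,\nu_e\,d\Sigma.
\end{equation}
The gain comes from using this identity at $z$ and at $w$, and subtracting.

\begin{lemma}\label{Gain}
Assume $H(\alpha,\beta)$. Then, with $R=\tau(z,w)$,
\begin{equation}\label{gain}
|\nabla K_w(z)|\lesssim\frac{\Lambda}{\sqrt{\delta(z)R}},\qquad\text{where }\Lambda:=\frac1{R^{n+1}}\Big(\frac R{\delta(z)}\Big)^\alpha\Big(\frac R{\delta(w)}\Big)^\beta.
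\end{equation}
Consequently $H(\alpha',\beta)$ holds with $\alpha':=\max(\alpha-\frac14,0)$.
\end{lemma}

\begin{proof}
If $\delta(z)>cR$, then \eqref{gain} follows from \eqref{Cauchy} on $P(z,c\delta(z))$. Otherwise let $\varphi=\varphi_{z,w,R}$. Given a unit vector $e$, choose a unimodular multiple $e'$ of $e$ with $\ov{\nu_{e'}(z^*)}=\nu_e(z^*)$. As $\varphi$ vanishes to second order at $w$, \eqref{Hadamard} gives
$$
\partial_e(\varphi K_w)(z)=\int_{bD}\varphi K_w\ov{K_z}\,\nu_e\,d\Sigma,\qquad
0=\ov{\partial_{e'}(\varphi K_z)(w)}=\int_{bD}\ov\varphi K_w\ov{K_z}\,\ov{\nu_{e'}}\,d\Sigma.
$$
Therefore
\begin{equation}\label{key}
\partial_eK_w(z)=-K_w(z)\,\partial_e\varphi(z)+\int_{bD}K_w\ov{K_z}\,a\,d\Sigma,\qquad a:=\varphi\nu_e-\ov{\varphi\nu_{e'}}.
\end{equation}
Since $\nu_e$ and $\nu_{e'}$ are Lipschitz and $|x-z^*|\leq2|x-z|$ for $x\in bD$,
\begin{equation}\label{a}
|a(x)|\lesssim|\varphi(x)|,\qquad|a(x)|\lesssim|\varphi(x)-1|+|x-z|\lesssim(\tau(x,z)/R)^{1/2}.
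\end{equation}

The first term in \eqref{key} is $O(\Lambda/R)$. To estimate the integral, note that $H(\beta,\alpha)$ and \eqref{shell} give
\begin{equation}\label{shellz}
\int_{A_s(z)\cap bD}|K_z|^2\,d\Sigma\lesssim s^{-n-2}(s/\delta(z))^{2\alpha}.
\end{equation}
If $s\leq cR$ and $A_s(z)\cap bD$ is nonempty, this set lies in a ball $B(\zeta,Cs)$ with $\tau(\zeta,w)\approx R$ and $Cs\leq b\tau(\zeta,w)$. By \eqref{a}, \eqref{shellz}, \eqref{ball}, and the Cauchy-Schwarz inequality, its contribution is at most a multiple of
$$
\Big(\frac sR\Big)^{1/2}\cdot s^{-\frac{n+2}2}\Big(\frac s{\delta(z)}\Big)^\alpha\cdot\frac{s^{n/2}}{R^{n+1}}\Big(\frac Rs\Big)^\alpha\Big(\frac R{\delta(w)}\Big)^\beta=\frac{\Lambda}{\sqrt{sR}}.
$$
The sum over $s\gtrsim\delta(z)$ is $O(\Lambda/\sqrt{\delta(z)R})$. Since $2\alpha,2\beta\leq n+1$, we also have from \eqref{shellz} and \eqref{shell} that
\begin{gather*}
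\sum_{s>cR}\int_{A_s(z)\cap bD}|K_z|^2\,d\Sigma\lesssim R^{-n-2}\Big(\frac R{\delta(z)}\Big)^{2\alpha},\\
\int_{bD}|\varphi K_w|^2\,d\Sigma\lesssim\sum_s\min\Big(1,\frac sR\Big)^{2m}s^{-n-2}\Big(\frac s{\delta(w)}\Big)^{2\beta}\lesssim R^{-n-2}\Big(\frac R{\delta(w)}\Big)^{2\beta}.
\end{gather*}
So the shells with $s>cR$ contribute $O(\Lambda/R)$. This proves \eqref{gain}.

The estimates $H(\alpha',\beta)$ and $H(\alpha,\beta)$ are equivalent where $\delta(z)\geq cR$. For other $z$, use $H(\alpha,\beta)$ at $z_{cR}$ and integrate \eqref{gain} along the segment from $z$ to $z_{cR}$. By (G4),
$$
|K(z,w)|\lesssim\frac1{R^{n+1}}\Big(\frac R{\delta(w)}\Big)^\beta\Big(1+\int_0^{cR}\Big(\frac R{\delta(z)+t}\Big)^{\alpha+\frac12}\frac{dt}R\Big).
$$
The last factor is $O((R/\delta(z))^{\alpha'})$, because $\alpha'\geq0$ and $\alpha'>\alpha-\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Smooth}]
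Starting from $H(\frac{n+1}2,\frac{n+1}2)$, we apply Lemma \ref{Gain} $2n+2$ times to reach $H(0,\frac{n+1}2)$. This is equivalent to $H(\frac{n+1}2,0)$, and $2n+2$ more applications give $H(0,0)$. With \eqref{gain}, this is \eqref{upper}.

For \eqref{lower}, let $e=\nu(\zeta)$ and $F(s,t):=K(\zeta_s,\zeta_t)$. By \eqref{Hadamard},
$$
(\partial_t-\partial_s)F=\int_{bD}K_{\zeta_t}\ov{K_{\zeta_s}}\,(\nu_e-\ov{\nu_e})\,d\Sigma.
$$
As $\nu_e(\zeta)$ is real, $|\nu_e(x)-\ov{\nu_e(x)}|\lesssim|x-\zeta|\lesssim\tau(x,\zeta_s)^{1/2}$. So \eqref{upper} and \eqref{integral} bound the integral by $Ct^{-n-1}s^{-1/2}$. For $0\leq s\leq r$, integrate along the segment from $(s,r)$ to $(\frac{s+r}2,\frac{s+r}2)$ and use \eqref{diaglower}. For small $r$ we find
\begin{equation}\label{normal}
\re K(\zeta_s,\zeta_r)\geq cr^{-n-1}-Cr^{-n-1/2}\gtrsim r^{-n-1}\qquad(0\leq s\leq r).
\end{equation}
The case $s=0$ is \eqref{lower}.
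\end{proof}

\subsection{Passage to $C^{1,1}$ domains}
We recall a version of Ramadanov's theorem \cite{Ra}. If $\Omega_j\subseteq\Omega$ and each compact subset of $\Omega$ lies in $\Omega_j$ for large $j$, then $K_{\Omega_j}(\cdot,w)\to K_\Omega(\cdot,w)$ locally uniformly. Indeed, these functions, extended by zero, are bounded in $L^2(\Omega)$, and every weak limit is holomorphic and reproduces $A^2(\Omega)$ at $w$.

\begin{proof}[Proof of Proposition \ref{Reduction}]
Suppose first that $\rho$ is smooth. Let $f=L(\cdot,w)$, $R=\tau(z,w)$, $\varepsilon=d(z,z')\leq cR$, and $t=\sqrt{\varepsilon R}$. If $\tau(x,w)\approx\tau(y,w)\approx R$, then
\begin{equation}\label{Schwarz}
|f(x)-f(y)|\lesssim R^{-k}(d(x,y)/\delta(x))^{1/2}.
\end{equation}
This follows from \eqref{Cauchy} if $y\in P(x,c\delta(x))$, and from the size bound otherwise. If $\delta(z)\geq t$, it gives (2). If $\delta(z)<t$, the gradient bound in \eqref{upper} gives
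$$|f(z)-f(z_t)|+|f(z')-f(z'_t)|\lesssim R^{-k}(t/R)^{1/2}=R^{-k}(\varepsilon/R)^{1/4}.$$
Since $\nabla\rho$ is Lipschitz, $d(z_t,z_t')\lesssim\varepsilon+t\sqrt\varepsilon$. So \eqref{Schwarz} bounds $|f(z_t)-f(z_t')|$ by the same quantity. This proves (2), and by Hermitian symmetry $L$ has the asserted continuous extension.

For (3), let $\varphi=\varphi_{\zeta_r,\zeta,r}$. As $m\geq k+1$,
$$
|\varphi(x)L(x,\zeta)|\lesssim r^{-k}\min\Big(\frac{d(x,\zeta)}r,\frac r{d(x,\zeta)}\Big).
$$
In particular $\varphi L(\cdot,\zeta)\in A(D)$. By \eqref{lower} and the maximum principle, there is $x\in bD$ with $|\varphi(x)L(x,\zeta)|\gtrsim r^{-k}$. The last display forces $d(x,\zeta)\approx r$, and $\varphi$ is bounded, so (3) follows.

For general $\rho$, let $\rho_j$ be its convolutions with a standard radial approximate identity. Then $\rho_j>\rho$, the $\rho_j$ decrease to $\rho$, and they converge in $C^1$. They satisfy the hypotheses on $\rho$ uniformly on a slightly smaller neighborhood of $\ov D$. The smooth domains $D_j=\{\rho_j<0\}\Subset D$ increase to $D$, and their kernels $L_j$ satisfy (1)--(3) uniformly.

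By Montel's theorem, a subsequence of $L_j$ converges locally uniformly on $D\times D$ to a function $\widetilde L$. It satisfies (1) and (2), and so extends continuously off the boundary diagonal. By the uniform estimate (2), $L_j(z^j,w^j)\to\widetilde L(z,w)$ whenever $z^j,w^j\in\ov{D_j}$ converge to $z,w$ with $\tau(z,w)>0$. Hence $\widetilde L$ also satisfies (3).

If $L=K$, then $\widetilde L=K$ by Ramadanov's theorem. If $L=S$, let $f\in A(D)$ and $w\in D$. Since $bD_j\to bD$ in $C^1$,
$$
f(w)=\int_{bD_j}f\,\ov{S_j(\cdot,w)}\,d\Sigma\longrightarrow\int_{bD}f\,\ov{\widetilde L(\cdot,w)}\,d\Sigma.
$$
As $\widetilde L(\cdot,w)\in A(D)$ and $A(D)$ is dense in $H^2(bD)$, we conclude that $\widetilde L=S$.
\end{proof}

\subsection{Weak-type estimate for the positive operator}
The following argument is a continuous version of the sparse bounds in \cite{PR}. For a weight $\sigma$, let $\M_\sigma f(z):=\sup_{T\ni z}\sigma(T)^{-1}\int_T|f|\sigma\,dV$, the supremum being over tents, and let $\M:=\M_1$.

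\begin{proof}[Proof of Proposition \ref{Positive}]
Let $\sigma\in B_p$. By \eqref{testing}, $\sigma$ is doubling on tents. The Vitali covering lemma and interpolation show that $\M_\sigma$ is of weak-type $(1,1)$ and is bounded on $L^q_\sigma$ for $q>1$. If $p=1$, then $\M f\lesssim\M_\sigma f$, so $\M$ maps $L^1_\sigma$ to $L^{1,\infty}_\sigma$. If $p>1$, put $\sigma':=\sigma^{-1/(p-1)}\in B_{p'}$. For $f\geq0$ and any tent $T$,
$$
\langle f\rangle_T^{p-1}\lesssim\frac{V(T)}{\sigma(T)}\Big(\frac1{\sigma'(T)}\int_Tf\,dV\Big)^{p-1}\leq\frac1{\sigma(T)}\int_T\M_{\sigma'}(f/\sigma')^{p-1}\,dV.
$$
This gives Lerner's inequality \cite{Le}, $(\M f)^{p-1}\lesssim\M_\sigma\big(\sigma^{-1}\M_{\sigma'}(f/\sigma')^{p-1}\big)$. Hence $\M$ is bounded on $L^p_\sigma$.

For a large constant $A$ and $x\in D$, let
$$E_x:=\{y\in D:\tau(y,x)<A\delta(x)\},\qquad f^\sharp(x):=\delta(x)^{-n-1}\int_{E_x}f\,dV.$$
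The set $E_x$ contains $x$ and lies in a tent of volume $\approx\delta(x)^{n+1}$. Thus $f^\sharp(x)\lesssim\M f(y)$ for all $y\in E_x$.

Let $z,w\in D$ and $R=\tau(z,w)$. By (G2) and (G4), the points $x$ with $\delta(x)\approx R$ and $d(x,z)\lesssim R$ form a set of volume $\gtrsim R^{n+1}$. If $A$ is large, then $z,w\in E_x$ for these $x$. So $R^{-n-1}\lesssim\int_{\{x:\,z,w\in E_x\}}\delta(x)^{-2n-2}\,dV(x)$, and for $f,g\geq0$,
\begin{equation}\label{bilinear}
\int_D(\Gamma f)g\,dV\lesssim\int_Df^\sharp g^\sharp\,dV.
\end{equation}
For $p>1$, the right side is at most $C\|\M f\|_{L^p_\sigma}\|\M g\|_{L^{p'}_{\sigma'}}$. The $L^p_\sigma$ bound follows by duality.

Now let $\sigma\in B_1$, so that $\sigma^{-1}\in B_2$ and $\sigma(D)<\infty$. It remains to bound the measure of $G:=\{\Gamma f>\lambda,\ \M f\leq\lambda\}$. Take $g$ equal to $\sigma$ on $G$ and to $0$ elsewhere. If $g^\sharp(x)\neq0$, then $E_x$ meets $G$, so $f^\sharp(x)\lesssim\lambda$. By \eqref{bilinear},
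$$
\lambda\sigma(G)\lesssim\|\min(\M f,\lambda)\|_{L^2_\sigma}\|\M g\|_{L^2_{1/\sigma}}\lesssim\Big(\int_0^\lambda t\,\sigma(\{\M f>t\})\,dt\Big)^{1/2}\sigma(G)^{1/2}\lesssim\big(\lambda\|f\|_{L^1_\sigma}\sigma(G)\big)^{1/2}.
$$
Hence $\lambda\sigma(G)\lesssim\|f\|_{L^1_\sigma}$.
\end{proof}

\section{The Cauchy-Szeg\H o Projection}\label{SzegoSection}

The results for $\Sz$ follow from one further kernel estimate.

\begin{prop}\label{SzegoSmooth}
If $\rho$ is smooth, then \eqref{upper} and \eqref{lower} hold for $(L,k)=(S,n)$.
\end{prop}

With Propositions \ref{Smooth} and \ref{Reduction}, this completes the proof of Theorem \ref{Kernel}.

\begin{proof}[Proof of Theorem \ref{Szego}]
By (G1) and (G3), $(bD,d,\Sigma)$ is a space of homogeneous type. Theorem \ref{Kernel} and Hermitian symmetry show that $S$ satisfies the standard size and smoothness conditions on it. We check that $S$ represents $\Sz$ off the support.

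Let $f\in L^2(bD)$ and $F(z):=\int_{bD}S(z,w)f(w)\,d\Sigma(w)$. Choose $F_j\in A(D)$ converging to $\Sz f$ in $L^2(bD)$. Then $F_j\to F$ locally uniformly in $D$, so \eqref{Hardy} gives
$$\int_{\{\delta=t\}}|F-F_j|^2\,d\Sigma\lesssim\|\Sz f-F_j\|^2_{L^2(bD)}.$$
The function $F$ is continuous on $\ov D\setminus\supp f$. Letting $t\to0$ and then $j\to\infty$ shows that $\Sz f=F$ almost everywhere on $bD\setminus\supp f$.

Thus $\Sz$ is a Calder\'on-Zygmund operator. Such operators are bounded on $L^p_\sigma$ for $\sigma\in A_p$, $1<p<\infty$, and from $L^1_\sigma$ to $L^{1,\infty}_\sigma$ for $\sigma\in A_1$; see \cite{Ai,AV,CW}. Necessity follows from Theorem \ref{Kernel} as in the proof of Theorem \ref{Bergman}, with the disjoint balls $B(\zeta,\varepsilon r)$ and $B(x,\varepsilon r)$ in place of the two tents. No interior balls are needed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SzegoSmooth}]
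Let $\beta\in\{0,n/2\}$. Fix $w\in D$ and put $G(R):=R^{-n}(R/\delta(w))^\beta$. Assume that
\begin{equation}\label{hyp}
|S(z,w)|\lesssim G(R)(R/\delta(z))^{n/2},\qquad R=\tau(z,w).
\end{equation}
We claim that the finite quantity $Q:=\sup_{z\in\ov D}|S(z,w)|/G(\tau(z,w))$ is $\lesssim1$. The main step is the estimate
\begin{equation}\label{Sgrad}
|\nabla S_w(z)|\lesssim\frac{Q\,G(R)}{\sqrt{\delta(z)R}}.
\end{equation}
If $\delta(z)>cR$, this follows from \eqref{Cauchy}. Otherwise let $\varphi=\varphi_{z,w,R}$. Since $\varphi K_z\in A(D)$ vanishes at $w$, it is orthogonal to $S_w$ in $L^2(bD)$. Together with \eqref{Hadamard}, this gives
$$
\partial_e(\varphi S_w)(z)=\int_{bD}S_w\ov{K_z}\,a\,d\Sigma,\qquad a:=\varphi\nu_e-\ov\varphi\,\nu_e(z^*).
$$
For unit $e$, the function $a$ satisfies \eqref{a}. Where $\tau(x,z)\leq cR$, we have $|S_w(x)|\lesssim QG(R)$. On all of $bD$ we have $|\varphi S_w|\lesssim QG(R)$, because $G$ is decreasing and $m\geq n$. Therefore
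$$|S_w(x)a(x)|\lesssim QG(R)(\tau(x,z)/R)^{1/2}\qquad(x\in bD).$$
Now \eqref{Sgrad} follows from $|K_z|\lesssim\tau(\cdot,z)^{-n-1}$, \eqref{integral}, and $|\nabla\varphi(z)|\lesssim1/R$.

Let $\eta>0$ be small. If $\delta(z)\geq\eta R$, use \eqref{hyp} at $z$. Otherwise use it at $z_{\eta R}$, and integrate \eqref{Sgrad} from $z$ to $z_{\eta R}$. We obtain $Q\leq C\eta^{-n/2}+C\eta^{1/2}Q$ with $C$ independent of $\eta$. This proves the claim.

By \eqref{diagonal}, \eqref{hyp} holds with $\beta=n/2$. The claim and Hermitian symmetry then give \eqref{hyp} with $\beta=0$. A second application of the claim, with \eqref{Sgrad}, gives \eqref{upper}.

For \eqref{lower}, let $e=\nu(\zeta)$, $w=\zeta_r$, and $z=\zeta_s$ with $0<s\leq r$. We have $\int_{bD}S_w\ov{K_z}\,d\Sigma=K(z,w)$ and $\nu_e(\zeta)=\frac12$. So \eqref{Hadamard}, \eqref{upper}, and \eqref{integral} give
$$
\partial_eS_w(z)=\tfrac12K(z,w)+\int_{bD}S_w\ov{K_z}\,\big(\nu_e-\nu_e(\zeta)\big)\,d\Sigma=\tfrac12K(\zeta_s,\zeta_r)+O(r^{-n}s^{-1/2}).
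$$
Integrate over $0<s<r$, and use \eqref{normal} and $S(\zeta_r,\zeta_r)\geq0$. The result is
$$\re S(\zeta,\zeta_r)\geq cr^{-n}-Cr^{-n+1/2},$$
which gives \eqref{lower} for small $r$.
\end{proof}

\section{Sharpness of the Smoothness Assumption}\label{SharpSection}

We construct a domain with complex linear images that converge to the product of half-planes $\Pi:=\{z:\im z_j>0\text{ for all }j\}$. The failure of the weak-type $(1,1)$ estimate for $\B$ on product domains is known; see \cite{HW} for the bidisc.

\subsection{The domain}
Write $z=x+iy$, $\one=(1,\dots,1)$, and $\mu(z)=\frac1n\sum_jz_j$. The function
$$G(y):=\log\Big(\frac1n\sum_je^{-y_j}\Big)+\mu(y)$$
is convex and is invariant under translation by $\mathbb R\one$. It has bounded first and second derivatives, and $0\leq G(y)\lesssim\min(|y|,|y|^2)$.

Choose $l_k>0$ inductively, so small that $\theta_k:=2^{-k}\omega(l_k)$ satisfies
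$$
\theta_1\leq1,\qquad\theta_k\leq\frac{\theta_{k-1}}{2k},\qquad\frac{\theta_k}{l_k}\geq k^2\Big(1+\sum_{j<k}\frac{\theta_j}{l_j}\Big).
$$
This is possible because $\omega(t)\to0$ and $\omega(t)/t\to\infty$. Define
$$
\rho(z):=|z|^2-\mu(y)+\sum_k\theta_kl_kG(y/l_k),\qquad D:=\{\rho<0\}.
$$
By the concavity of $\omega$, the gradient of the $k$th summand has modulus of continuity at most $C\theta_k\min(1,t/l_k)\leq C2^{-k}\omega(t)$. The domain $D$ is bounded and nonempty, and convexity gives $\nabla\rho\neq0$ on $bD$. So $\rho$ has the properties listed in Theorem \ref{Sharp}.

Let $s_k:=kl_k$ and $L_kz:=s_k(z-\mu(z)\one)+\theta_ks_k\mu(z)\one$. Then $|L_kz|\leq s_k|z|$, and our choice of $l_k$ gives
$$
\frac{\rho(L_kz)}{\theta_ks_k}=-\mu(y)+\frac{G(ky)}k+E_k(z),\qquad0\leq E_k(z)\lesssim\frac{|z|+|z|^2}k.
$$
Here we used $G\lesssim|y|^2$ for the summands of index less than $k$, and $G\lesssim|y|$ for those of index greater than $k$. The quantity $-\mu(y)+G(ky)/k$ lies between $-\min_jy_j-(\log n)/k$ and $-\min_jy_j$. Thus the convex domains $D_k:=L_k^{-1}D$ converge locally to $\Pi$, and $D_k+i\frac{\log n}k\one\subseteq\Pi$.

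\subsection{Failure of the weak-type estimates}

\begin{proof}[Proof of Theorem \ref{Sharp} for $\B$]
Suppose that $\B$ is of weak-type $(1,1)$ on $D$. The same bound holds on every complex affine image of $D$, and so on $\Omega_k:=D_k+i\frac{\log n}k\one$. By the mean value property, $K_{\Omega_k}(\cdot,i\one)$ is the projection of the normalized indicator of a small ball. These functions are therefore bounded in $L^{1,\infty}$. By Ramadanov's theorem and Fatou's lemma,
$$K_\Pi(z,i\one)=c_n\prod_j(z_j+i)^{-2}\in L^{1,\infty}(\Pi).$$
For dyadic $R_j\geq 2$, the region where $R_j\leq|z_j+i|<2R_j$ for all $j$ has volume $\approx\prod R_j^2$. On this region the kernel has modulus $\approx\prod R_j^{-2}$. As $n\geq2$, arbitrarily many of these disjoint regions have the same value of $\prod R_j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp} for $\Sz$]
We first describe the limiting operator. Write $z=z'+iu\one$, with $z'\in W:=\{\mu(y)=0\}$ and $u\in\mathbb R$. Then $b\Pi$ is the graph of a convex function $u=h(z')$, and we give it the Lebesgue measure of $W$.

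Let $\mathcal H$ be the space of $F\in L^2(b\Pi)$ with $\int_{b\Pi}F\,d\eta=0$ for all test forms $\eta$ of type $(n,n-2)$. Let $\mathcal P$ be the orthogonal projection onto $\mathcal H$. After a Fourier transform in $x$, these tangential Cauchy-Riemann equations say that $\widehat F(\xi,y)=a(\xi)e^{-\xi\cdot y}$, where $y$ ranges over the boundary of the orthant. The integral of $e^{-2\xi\cdot y}$ over that boundary is a constant multiple of $\sum\xi_j/\prod\xi_j$ if all $\xi_j>0$, and is infinite otherwise. Hence the functions
$$g(z)=\int a(\xi)e^{i\xi\cdot z}\,d\xi,\qquad a\in C_c^\infty((0,\infty)^n),$$
form a dense subspace $\mathcal G$ of $\mathcal H$. They are entire, they decrease rapidly on $\{\min_jy_j\geq-\log n\}$, and $\mathcal G$ is closed under products. Evaluation at $i\one$ is represented by
$$
\Theta(z)=c_n\int_{(0,\infty)^n}e^{-\xi\cdot v}\frac{\prod\xi_j}{\sum\xi_j}\,d\xi=c_n\int_0^\infty\prod_j(v_j+t)^{-2}\,dt,\qquad v_j:=1-iz_j.
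$$
If $g\in\mathcal G$ and $g(i\one)=1$, then $\Theta\ov g\in L^1\cap L^2$. Pairing with elements of $\mathcal G$ shows that $\mathcal P(\Theta\ov g)=\Theta$.

On the face $y_1=0$, consider the region where $R_1\leq|v_1|<2R_1$ and $R_2\leq|v_j|<2R_2$ for $j\geq2$. Here $R_1\geq2$ and $R_2$ are dyadic, and $R_2/R_1$ is large. The region has measure $\approx R_1R_2^{2n-2}$. Since $\re v_j\geq1$, on it we have
$$
\int_0^\infty(v_1+t)^{-2}\prod_{j\geq2}(1+t/v_j)^{-2}\,dt=\frac1{v_1}+O\Big(\frac{\log(R_2/R_1)}{R_2}\Big),
$$
and so $|\Theta|\approx R_1^{-1}R_2^{2-2n}$. Arbitrarily many of these disjoint regions have the same value of $R_1R_2^{2n-2}$. Thus $\Theta\notin L^{1,\infty}$, and $\mathcal P$ is not of weak-type $(1,1)$.

Now suppose that $\Sz$ is of weak-type $(1,1)$ on $bD$. Let $\Sigma_k$ be the pullback of $\Sigma$ under $L_k$, divided by $\theta_ks_k^{2n-1}$. The projections $\Sz_k$ of $L^2(bD_k,\Sigma_k)$ onto the closure of $A(D_k)$ satisfy the same bound. The normalizing factor is the Jacobian of $L_k$ on $W$, and is its largest Jacobian on any real hyperplane. So $\Sigma_k$ is at most the surface measure of the convex hypersurface $bD_k$, and it gives mass $O(R^{2n-1})$ to balls of radius $R$.

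On each compact set, for large $k$, $bD_k$ is the graph of a convex function $h_k$, and $h_k\to h$ locally uniformly. Hence $\nabla h_k\to\nabla h$ almost everywhere and locally boundedly. The density of $\Sigma_k$ on the graph tends to $1$ locally uniformly, because $L_k\to0$ and $W$ is tangent to the $C^1$ hypersurface $bD$ at $0$.

Let $f\in L^2(W)$ have compact support. Regard it as a function on the graph of $h_k$, and put $F_k:=\Sz_kf$. A subsequence of $F_k$, restricted to the graphs, converges weakly in $L^2_{\mathrm{loc}}(W)$ to some $F\in L^2(W)$. The identities $\int_{bD_k}F_k\,d\eta=0$ pass to the limit, so $F\in\mathcal H$. For $g\in\mathcal G$, the identities $\langle F_k,g\rangle_{\Sigma_k}=\langle f,g\rangle_{\Sigma_k}$ also pass to the limit, by the decay of $g$ and the growth bound for $\Sigma_k$. Thus $F=\mathcal Pf$. Finally,
$$\|F_k\|^2_{L^2(\Sigma_k)}=\langle F_k,f\rangle_{\Sigma_k}\longrightarrow\langle F,f\rangle=\|F\|^2_{L^2(W)},$$
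so the convergence is strong in $L^2_{\mathrm{loc}}(W)$. The weak-type inequality therefore holds for $\mathcal Pf$. By truncation it holds for all $f\in L^1\cap L^2$, which is a contradiction.
\end{proof}

\end{document}
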